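\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,charter}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}

\newcommand{\NP}{\textbf{NP}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\comp}{\mathit{comp}}
\newcommand{\outd}{\mathrm{out}}
\newcommand{\ind}{\mathrm{in}}

\title{\bf A Short Proof of Lower Bounds for the Shortest Superstring and Related Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Karpinski and Schmied that reduces the Hybrid problem to the Shortest Superstring problem with strings of length four and maximal orbit size eight. The theorem yields the approximation lower bounds $333/332$ for Shortest Superstring and $204/203$ for Maximal Compression and MAX-ATSP. One degree count and one majority vote replace the normalization of superstrings and the case analysis of the original proof. With strings of length at most four and orbit size nine, the same argument improves the bounds to $289/288$ and $198/197$.
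\end{abstract}

\section{Introduction}

The \textbf{Shortest Superstring problem} asks for a shortest string that contains each of finitely many given strings. It is \NP-hard already for strings of length three~\cite{GMS80}. Blum et al.~\cite{BJL94} gave a $3$-approximation algorithm and proved \textbf{APX}-hardness. The ratio was lowered in many steps to $2.466$~\cite{EMV23}, and recent preprints obtain $7/3$~\cite{CKMS26} and $2$~\cite{OAI26}. Explicit lower bounds are due to Ott~\cite{O99} ($17246/17245$), Vassilevska~\cite{V05} ($1217/1216$), and Karpinski and Schmied~\cite{KS11} ($333/332$).

\medskip\noindent
\textbf{Maximal Compression problem}. Here the objective is the number of letters that the superstring saves over plain concatenation. The same three papers give the lower bounds $11217/11216$, $1072/1071$ and $204/203$.

\medskip\noindent
\textbf{Maximum Asymmetric Traveling Salesperson (MAX-ATSP) problem}. This generalization of Maximal Compression can be approximated within $3/2$~\cite{KLSS05}, and it inherits the lower bound $204/203$.

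\medskip
All three bounds of~\cite{KS11} follow from a single reduction theorem. We know of no better bounds and of no essentially different proof. In this paper, we prove that theorem from scratch, with its exact constants, by a short counting argument. Afterwards, we apply the argument to smaller gadgets and improve the three bounds.

\section{Preliminaries}

A \emph{superstring} for a finite set $S$ of strings has every member of $S$ as a substring. The \emph{compression} of a superstring $s$ is
$$\comp(S,s)=\sum_{r\in S}|r|-|s|.$$
The \emph{orbit size} of a letter is the total number of its occurrences in $S$. Two different strings \emph{overlap} in $k$ letters if the last $k$ letters of one are the first $k$ letters of the other.

\begin{definition}
Let $S$ be a set of strings, none of which is a substring of another. Shortest Superstring is the problem of minimizing $|s|$ over the superstrings $s$ for $S$, and Maximal Compression is that of maximizing $\comp(S,s)$. MAX-ATSP is the problem of finding a heaviest Hamiltonian cycle in a complete directed graph with nonnegative weights.
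\end{definition}

We regard a string $ab$ of two different letters as an \emph{arc} with tail $a$ and head $b$. A \emph{trail} is a directed walk that repeats no arc. Given a set $D$ of arcs, a letter $a$ is \emph{balanced} if its outdegree $\outd_D(a)$ equals its indegree $\ind_D(a)$. The \emph{imbalance} of $D$ is
$$\Delta(D)=\frac12\sum_a|\outd_D(a)-\ind_D(a)|.$$
Deleting an arc changes $\Delta$ by at most one. From $2\min(i,j)=i+j-|i-j|$ we get
\begin{equation}\label{eq:min}
\sum_a\min\bigl(\outd_D(a),\ind_D(a)\bigr)=|D|-\Delta(D).
\end{equation}

\section{Related Work}

The closest work is~\cite{KS11}. Its proof brings a given superstring into a normal form by exchange arguments. It then examines the possible alignments around every matching equation and every equation with three variables, rewriting the superstring and the assignment case by case. Another case analysis gives the converse direction. This is done for strings of length up to six and then transferred to length four.

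The three equation gadgets in Section~\ref{sec:constr} are essentially those of~\cite{KS11}, described in a different language. We replace their analysis, and we use a simpler device in place of the border gadgets.

The relation between superstrings and trails goes back to the algorithm of Gallant, Maier and Storer~\cite{GMS80} for strings of length two; see~\cite{GKL18} for a general Eulerian formulation. Pairs of strings that overlap in both orders also occur in the reductions of~\cite{GMS80,V05}. Degree balance is used in the hardness proofs for metric TSP by Karpinski, Lampis and Schmied~\cite{KLS13}.

For the following standard fact (cf.~\cite{KLSS05}), take the strings as vertices and the maximal overlaps as weights, and add one vertex whose edges have weight zero.

\begin{fact}\label{fact:atsp}
If MAX-ATSP can be approximated within $\alpha$, then so can Maximal Compression.
\end{fact}

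\subsection{Hybrid Problem}

We use the following systems of linear equations mod $2$, which Berman and Karpinski~\cite{BK99} derived from H{\aa}stad's instances of MAX-E3-LIN~\cite{H01}.

\begin{definition}[Hybrid instance]\label{def:hybrid}
The variables form $n$ disjoint cyclic sequences, called \emph{circles}, whose lengths are multiples of seven. Every seventh variable of a circle is a \emph{contact}, and the others are \emph{checkers}. The equations are
\begin{enumerate}
\item[$(i)$] a \emph{circle equation} $v\oplus w=0$ for every variable $v$ and its cyclic successor $w$,
\item[$(ii)$] \emph{matching equations} $v\oplus w=0$, which form a perfect matching on the checkers of each circle, and
\item[$(iii)$] equations $x\oplus y\oplus z=0$ or $1$ on contacts from three different circles, with every contact in exactly one of them.
\end{enumerate}
We write $m_2$ and $m_3$ for the numbers of equations with two and three variables.
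\end{definition}

Thus every variable occurs in exactly three equations, and $n\ge3$. If $m_3=2\nu$, there are $42\nu$ circle equations and $18\nu$ matching equations.

\begin{theorem}[\cite{BK99}]\label{thm:bk}
For every $\delta\in(0,1/2)$, it is \NP-hard to distinguish Hybrid instances with $m_3=2\nu$ in which some assignment violates at most $\delta\nu$ equations from those in which every assignment violates at least $(1-\delta)\nu$.
\end{theorem}

The construction creates one circle for each variable of the MAX-E3-LIN instance and one contact for each occurrence. As in~\cite{KS11}, we first repeat every equation $k\ge6/\delta$ times. Then each circle has at least $k$ contacts, and so $n\le\delta\nu$.

\section{Our Contribution}

Our main result is a short proof of the following theorem, which is Theorem~6 of~\cite{KS11}. The proof uses only Definition~\ref{def:hybrid}.

\begin{theorem}\label{thm:main}
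From a Hybrid instance $\cH$ with parameters $n,m_2,m_3$, one can compute in polynomial time a set $\cS_\cH$ of strings with the following properties.
\begin{enumerate}
\item[$(i)$] If some assignment violates at most $u$ equations, then $\cS_\cH$ has a superstring of length at most $5m_2+16m_3+7n+u$.
\item[$(ii)$] A superstring of length $5m_2+16m_3+7n+u$ can be turned in polynomial time into an assignment that violates at most $u$ equations.
\item[$(iii)$] If some assignment violates at most $u$ equations, then $\cS_\cH$ has a superstring of compression at least $3m_2+12m_3+5n-u$.
\item[$(iv)$] A superstring of compression $3m_2+12m_3+5n-u$ can be turned in polynomial time into an assignment that violates at most $u$ equations.
\item[$(v)$] All strings have length exactly $4$, and the maximal orbit size is $8$.
\end{enumerate}
\end{theorem}

\begin{corollary}[\cite{KS11}]
For every $\epsilon>0$, it is \NP-hard to approximate Shortest Superstring within $333/332-\epsilon$, and Maximal Compression and MAX-ATSP within $204/203-\epsilon$.
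\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the instances of Theorem~\ref{thm:bk}, where $m_2=60\nu$, $m_3=2\nu$ and $n\le\delta\nu$. The optimal length is at most $(332+8\delta)\nu$ in the first case and at least $(333-\delta)\nu$ in the second. The optimal compression is at least $(204-\delta)\nu$ and at most $(203+6\delta)\nu$, respectively. Take $\delta$ small and use Fact~\ref{fact:atsp}.
\end{proof}

The simpler analysis also leads to better constants. The next theorem is proved in Section~\ref{sec:better} and plays no part in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:better}
For every $\epsilon>0$, it is \NP-hard to approximate Shortest Superstring within $289/288-\epsilon$, and Maximal Compression and MAX-ATSP within $198/197-\epsilon$. For the two string problems, this holds with strings of length at most $4$ and maximal orbit size $9$.
\end{theorem}

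\section{Reduction from the Hybrid Problem}

\subsection{Main Ideas and Overview}

The strings $abcd$ and $cdab$ can be merged into $abcdab$ or into $cdabcd$. For overlaps of one letter, the first result behaves like the arc $ab$ and the second like the arc $cd$. So the pair offers a choice between two arcs, and the superstring is short if the chosen arcs form few trails. In the reduction, every equation chooses one of its own solutions in this way. If the three equations containing a variable disagree about its value, some letter of that variable is unbalanced, and this costs a trail.

\begin{definition}
A \emph{menu system} is a set of $N$ distinct arcs, partitioned into $K$ cyclically ordered \emph{menus}. Let $\sigma(p)$ be the arc that follows $p$ in its menu. A \emph{selection} consists of one arc from each menu. A \emph{realization} is a set of strings $s_p$, one for each arc $p$, such that $s_p$ begins with $p$ and ends with $\sigma(p)$, no string is a substring of another, and no two overlap in more than two letters.
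\end{definition}

\begin{lemma}\label{lem:menu}
Let $S$ be a realization of a menu system.
\begin{enumerate}
\item[$(a)$] If some selection can be partitioned into $t$ trails, then $S$ has a superstring of compression $2N-K-t$.
\item[$(b)$] From any superstring $s$ for $S$, one can compute in polynomial time a selection $T$ with $\comp(S,s)\le 2N-K-\Delta(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ For each selected arc $p$, merge the strings $s_p,s_{\sigma(p)},\dots$ of its menu with overlaps of two letters. The result begins and ends with $p$. In total this saves $2(N-K)$ letters. Merging the results along the trails saves another $K-t$. Concatenate the $t$ strings so obtained.

$(b)$ Fix one occurrence in $s$ of each string. None contains another, so they are linearly ordered from left to right, and $\comp(S,s)$ is at most the sum of the overlaps of consecutive occurrences.

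An overlap of two letters is an arc $p$, and it joins the only string ending with $p$ to the only string beginning with $p$. Let $D$ be the set of arcs that are not used in this way. There are $N-|D|$ overlaps of two letters. They cannot close a cycle, so $D$ meets every menu.

At an overlap of a single letter $a$, the left string ends with an arc of $D$ with head $a$, and the right string begins with an arc of $D$ with tail $a$. An arc has each of these two roles at most once. By~\eqref{eq:min}, there are at most $|D|-\Delta(D)$ such overlaps. Hence
$$\comp(S,s)\le 2(N-|D|)+|D|-\Delta(D)=2N-\bigl(|D|+\Delta(D)\bigr).$$
Deleting an arc does not increase $|D|+\Delta(D)$. Delete arcs until a selection $T$ remains.
\end{proof}

\subsection{Constructing the Strings from $\cH$}\label{sec:constr}

Each variable occurs in exactly one equation other than its two circle equations. By negating suitable variables, we may therefore assume that all matching equations read $v\oplus w=1$ and all equations with three variables read $x\oplus y\oplus z=0$. A circle equation may now have either right-hand side. We call the first variable $x$ of an equation $x\oplus y\oplus z=0$ a \emph{leader}.

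Every variable $v$ has a \emph{block} of letters $v^0,v^-,v^+$. The block of a leader has two more letters, $v^*$ and $v^\#$. The \emph{entrances} of $v$ are $v^0$, $v^-$ and, if present, $v^*$. Its \emph{exits} are $v^0$ and $v^+$. The letter $v^0$ has \emph{value} $0$, and the other entrances and exits have value $1$. The system $\cM_0$ has the following menus.

\begin{itemize}
\item \textbf{Circle equation} of $v$ and its successor $w$: one menu, consisting of the two or three arcs from an exit of $v$ to an entrance of $w$ whose values satisfy the equation.
\item \textbf{Matching equation} $v\oplus w=1$: the menu $(v^-v^+,\ w^-w^+)$.
\item \textbf{Equation} $x\oplus y\oplus z=0$: the two menus
$$A=(x^-x^+,\ y^-y^+,\ x^0x^\#)\qquad\text{and}\qquad B=(x^*x^+,\ z^-z^+,\ x^\#x^0).$$
\end{itemize}

Next, we cut the circles open and chain them together. On the $i$-th circle, pick a circle equation between two checkers and call it the \emph{cut equation}. Write its menu as $(a_ib_i,\ c_id_i)$ and replace it by
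$$(d_ib_i,\ c_ia_i).$$
Take two new letters $a_0$ and $d_{n+1}$, and add the \emph{links} $a_id_{i+1}$ for $0\le i\le n$, each as a menu by itself. The resulting system $\cM$ has
\begin{equation}\label{eq:count}
N=2m_2+7m_3+n+1\ \text{ arcs}\qquad\text{and}\qquad K=m_2+2m_3+n+1\ \text{ menus}.
\end{equation}
Let $S$ be the set of the four-letter strings $s_p=p\,\sigma(p)$.

\begin{lemma}\label{lem:real}
The set $S$ is a realization of $\cM$ with maximal orbit size $8$.
\end{lemma}

\begin{proof}
The strings are distinct and equally long. An overlap of three letters would make the two middle letters of some string an arc. We list the middle pairs and see that none is an arc.
\begin{itemize}
\item The pair $b_ic_i$ and the pairs from circle menus and links lead backwards along a circle or along the chain.
\item The pairs $a_id_i$, $v^+w^-$ and $w^+v^-$ join an exit to an entrance on the same circle, with values that violate the equation between the two variables. (If matched variables are neighbors, their circle equation is the same as their matching equation.)
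\item The pairs from $A$ and $B$ are $x^\#x^-$, $x^0x^*$, and four that join different contacts.
\end{itemize}
The orbit size of a letter is twice the number of arcs at it. For a leader $x$, the letters $x^0,x^+,x^-,x^*,x^\#$ lie on $4,3,2,2,2$ arcs. Any other letter lies on at most one link, at most one arc into a letter $x^*$, and at most two further arcs.
\end{proof}

\subsection{Constructing Trails from an Assignment}

\begin{lemma}\label{lem:compl}
If an assignment $\phi$ violates at most $u$ equations, then some selection of $\cM$ can be partitioned into at most $u+1$ trails.
\end{lemma}

\begin{proof}
We give each variable $v$ a \emph{route} from an entrance to an exit, both of value $\phi(v)$. If $v$ is not a leader, the route is the single letter $v^0$ or the arc $v^-v^+$. For the leader of $x\oplus y\oplus z=0$, it is given by the table
$$
\begin{array}{c|cc}
 & \phi(y)=0 & \phi(y)=1\\ \hline
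\phi(x)=0 & x^0\to x^\#\to x^0 & x^0\\
\phi(x)=1 & x^-\to x^+ & x^*\to x^+
\end{array}
$$
Go once around the $i$-th circle, starting just after its cut equation, and step from the end of each route to the beginning of the next. This walk starts in $b_i$ or $d_i$ and ends in $a_i$ or $c_i$. Extend it by $d_ib_i$ and $c_ia_i$ where needed, so that it runs from $d_i$ to $a_i$. The links join these walks into a single walk $W$, which repeats no step. We compare $W$ with the menus.

For an uncut circle equation that holds, the step of $W$ is an arc of its menu. If the equation fails, replace the step by the arc of the menu with the same head. This splits one trail into two.

The walk uses every link, and by the table it uses exactly one arc of every menu $A$. From $B$, it uses one arc if $\phi(x)=\phi(y)$ and one if $\phi(z)=1$. So it uses exactly one arc of $B$ if the equation holds, and none or two if it fails. The same is true for the menu of a matching equation or of a cut equation. If such an equation fails, add one arc as a new trail or delete one arc.

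The result is a selection, and each violated equation has added at most one trail.
\end{proof}

\subsection{Defining the Assignment}

\begin{lemma}\label{lem:sound}
From a selection $T$ of $\cM$, one can compute in polynomial time an assignment that violates at most $\Delta(T)-1$ equations.
\end{lemma}

\begin{proof}
Delete the links, and replace $d_ib_i$ by $a_ib_i$ and $c_ia_i$ by $c_id_i$. This gives a selection $T_0$ of $\cM_0$. The difference $\outd-\ind$ changes only at $a_0$ and $d_{n+1}$, from $\pm1$ to $0$. Hence $\Delta(T_0)=\Delta(T)-1$.

Every equation casts a \emph{vote} on each of its variables. A circle equation votes for the values at the two ends of its selected arc. The vote of any other equation on $v$ is the parity of the number of its selected arcs inside the block of $v$. The votes of an equation always satisfy that equation, since a matching equation selects one arc and an equation with three variables selects two.

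Give each variable the majority of its three votes. A violated equation has been outvoted at some variable, and at each variable at most one equation is outvoted. So it suffices to show that the block of a variable $v$ with disagreeing votes contributes at least $1$ to $\Delta(T_0)$. One selected arc enters this block and one leaves it. The block thus carries an even number of arc ends, and its contribution is an integer. Suppose that the contribution is $0$, so that all its letters are balanced. (Ignore $v^*$ and $v^\#$ below if $v$ is not a leader.)
\begin{itemize}
\item No arc inside the block enters or leaves the set $\{v^-,v^*,v^+\}$. Hence the entering arc ends in this set if and only if the leaving arc starts there. So the two circle equations agree.
\item The set $\{v^+,v^\#\}$ carries an even number of arc ends. It has one from each selected arc inside the block, none from the entering arc, and one from the leaving arc exactly if that arc starts at value $1$. So the third vote agrees as well.\qedhere
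\end{itemize}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The strings of $S$ have total length $4N$. By~\eqref{eq:count},
$$L:=2N+K+1=5m_2+16m_3+3n+4.$$
By Lemmas~\ref{lem:menu}$(a)$ and~\ref{lem:compl}, an assignment that violates at most $u$ equations gives a superstring for $S$ of length at most $L+u$. By Lemmas~\ref{lem:menu}$(b)$ and~\ref{lem:sound}, a superstring of length at most $L+u$ gives a selection with $\Delta(T)\le u+1$, and hence an assignment that violates at most $u$ equations.

It remains to pad $S$ up to the stated constants. Let $\omega$ be a string of $4n-4$ distinct new letters. Obtain $\cS_\cH$ from $S$ by adding the $2n-1$ four-letter substrings of $\omega$ that start at the positions $1,3,\dots,4n-7$ and $2,4$; recall that $n\ge3$. Appending $\omega$ turns a superstring for $S$ into one for $\cS_\cH$. Conversely, a superstring for $\cS_\cH$ contains all $4n-4$ new letters, and deleting them leaves a superstring for $S$. Since $L+4n-4=5m_2+16m_3+7n$, this proves $(i)$ and $(ii)$.

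The total length of $\cS_\cH$ is $8m_2+28m_3+12n$, so $(iii)$ and $(iv)$ restate $(i)$ and $(ii)$. The new letters have orbit size at most four, so $(v)$ follows from Lemma~\ref{lem:real}.\qed

\subsection{Proof of Theorem~\ref{thm:better}}\label{sec:better}

We now encode the value of a variable by the direction in which its circle is traversed, as in the textbook reduction from 3SAT to directed Hamiltonian path.

Take an instance from Theorem~\ref{thm:bk} with $\delta<1/3$, in its original form without negations. As long as two neighbors $v,w$ on a circle are matched, delete them and their four equations, and join the predecessor of $v$ to the successor of $w$ by a circle equation. This preserves the minimum number of violated equations. Each circle keeps its contacts, and so has length at least three. There remain $e\le42\nu$ circle equations and $f\le18\nu$ matching equations.

\paragraph{The strings.}
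The block of a variable $v$ now consists of two letters $v_0,v_1$. One of them is its \emph{anchor} $\hat v$. Call $v$ \emph{open} under the value $\alpha$ if $v_\alpha\ne\hat v$. Choose the anchors so that each equation other than a circle equation holds if and only if an odd number of its variables are open. The menus are
$$
\begin{array}{ll}
(v_0\hat w,\ \hat wv_1) & \text{for $v$ and its successor $w$,}\\[2pt]
(v_1v_0,\ w_1w_0) & \text{for a matching equation on $v,w$,}\\[2pt]
(x_1x_0,\ y_0y_1),\ (y_1y_0,\ z_0z_1),\ (z_1z_0,\ x_0x_1) & \text{for an equation on $x,y,z$.}
\end{array}
$$
For a circle menu, we use the strings $v_0\hat wv_1$ and $\hat wv_1v_0\hat w$. Elsewhere, $s_p=p\,\sigma(p)$.

Different menus belong to different pairs of variables, and every substring of length three has letters of both variables. The two strings of one menu share no such substring either. Hence we have a realization. The anchor of a contact has orbit size $3+2+4=9$, which is the maximum. There are $K=e+f+6\nu$ menus and $N=2K$ arcs, and the total length is $8K-e$. Put
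$$C=2N-K=3K\le198\nu\qquad\text{and}\qquad L'=8K-e-C=4e+5f+30\nu\le288\nu.$$

\paragraph{From an assignment to trails.}
Let $\phi$ violate $u$ equations. For each $v$ with successor $w$, take the arc $v_0\hat w$ if $\phi(v)=0$ and $\hat wv_1$ otherwise. If $v$ is open, take also its \emph{bridge} $v_1v_0$. These arcs form a path from $\hat v$ to $\hat w$ if $\phi(v)=0$, and from $\hat w$ to $\hat v$ otherwise. On a circle with $j$ violated circle equations, the paths join into $\max(j,1)$ trails. Every anchor lies on a chosen circle arc.

For each other violated equation, add or delete one bridge, at the cost of at most one trail. Now every matching equation has one bridge, and every equation on $x,y,z$ has one or three. Three bridges serve its three menus. If there is only one, then by cyclic symmetry it is $x_1x_0$. We take $z_0z_1$ and $z_1z_0$ from the other two menus and insert this cycle into a trail at $\hat z$. We obtain a selection with at most $u+n$ trails.

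\paragraph{From a selection to an assignment.}
Let $T$ be a selection. A circle equation votes $0$ on both its variables if it selects $v_0\hat w$, and $1$ otherwise. Any other equation votes for the value that opens $v$ if an odd number of its selected arcs lie in the block of $v$, and for the other value if not. It selects one or three arcs, so its votes satisfy it.

Each block carries an even number of arc ends. Suppose that both letters of $v$ are balanced. Then one circle arc enters the block and the other leaves it, so both circle equations vote for the same value $\alpha$. The letter other than $\hat v$ has even degree. It meets every arc inside the block, and it meets one circle arc if $v_\alpha\neq\hat v$ and none otherwise. So the third vote is $\alpha$ too. As in Lemma~\ref{lem:sound}, the majority assignment violates at most $\Delta(T)$ equations.

\paragraph{The gap.}
By Lemma~\ref{lem:menu} and $n\le\delta\nu$, the optimal compression is at least $C-2\delta\nu$ in the first case of Theorem~\ref{thm:bk} and at most $C-(1-\delta)\nu$ in the second. The optimal length is at most $L'+2\delta\nu$ and at least $L'+(1-\delta)\nu$, respectively. The ratios between the two cases are therefore at least
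$$\frac{198-2\delta}{197+\delta}\qquad\text{and}\qquad\frac{289-\delta}{288+2\delta}.$$
Take $\delta$ small and use Fact~\ref{fact:atsp}.\qed

\section{Concluding Remarks}

By Lemma~\ref{lem:menu}, gadgets of this kind can be designed and checked in a directed graph on the letters, without rearranging any superstring. In both reductions, most of the length is spent on the equations with two variables. Smaller amplifiers, such as those recently used for the $(1,2)$-TSP in~\cite{LSZ26}, may therefore give further small gains. We do not know whether the bounds of Theorem~\ref{thm:better} hold for orbit size eight.

\end{document}
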